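\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tg}{\tilde g}
\newcommand{\td}{\tilde d}
\newcommand{\hR}{\widehat{R}_\phi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A Witten--Yau theorem for Ricci expanders]{A Witten--Yau theorem for expanding gradient Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove sharp analogues, for expanding gradient Ricci solitons, of the theorems of Witten--Yau, Cai--Galloway and Lee on Poincar\'e--Einstein manifolds. Suppose that a complete expanding soliton of dimension $n\geq3$ has a conical end whose link has nonnegative Perelman $\lambda$-invariant. Then either it has no other end, or it is a particular warped product with a cusp over a Ricci flat manifold. In both cases the fundamental group of the link surjects onto that of the soliton, and the spectrum of the weighted Laplacian is bounded below by $\frac{n-1}{4}$. Nothing is assumed away from the given end. This answers, for expanding solitons, a question of Case and Wu. We show that the hypothesis on the link is sharp, as is the scalar curvature hypothesis in the Munteanu--Wang splitting theorem. We also show that Type~III Ricci flows with asymptotically conical initial data blow down to expanding gradient solitons along a sequence of times, and thereby extend the connectedness theorem to such flows.
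\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

An expanding gradient Ricci soliton, or \emph{expander}, is a complete connected smooth metric measure space $(M^n,g,e^{-\phi}\dvol,\infty)$ whose Bakry--\'Emery Ricci tensor satisfies
\[ \Ric_\phi:=\Ric+\nabla^2\phi=-g . \]
Expanders with conical ends generate Ricci flows coming out of cones, and they are the models for continuing the Ricci flow past a conical singularity. A basic problem is to read off the topology of an expander from its cone. In particular, one would like to know when the Ricci flow can join two cones by a neck.

For Poincar\'e--Einstein manifolds the corresponding problem arises in the AdS/CFT correspondence, and it has the following well-known answer.

\begin{thm}[Witten--Yau~\cite{WY}, Cai--Galloway~\cite{CG}, Lee~\cite{Lee}]
\label{thm:wy}
Let $(M^n,g)$, $n\geq3$, be conformally compact with $\Ric=-g$, and suppose that some component of the conformal boundary has nonnegative Yamabe constant. Then $\partial M$ is connected, $\pi_1(\partial M)\to\pi_1(M)$ is surjective, and $\lambda_1(-\Delta)=\frac{n-1}{4}$.
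\end{thm}

For expanders, the only general connectedness theorem we know of requires a curvature bound on the whole manifold.

\begin{thm}[Munteanu--Wang~\cite{MW}]
\label{thm:mw}
An expander with scalar curvature $R\geq-(n-1)$ and more than one end is the product of a line and a compact Einstein manifold.
\end{thm}

Case and Wu~\cite{CW} extended the connectedness and spectral statements of Theorem~\ref{thm:wy} to conformally compact quasi-Einstein spaces with dimensional parameter $m<\infty$. They assumed that the weighted conformal Laplacian of the boundary and the characteristic constant are both nonnegative. They asked what the conformal infinity and the connectedness theorem should be when $m=\infty$. For expanders the answer cannot come from letting $m\to\infty$ in their result, because an expander has negative characteristic constant.

The first goal of this article is to give the answer. The role of the conformal infinity is played by the link $(\Sigma^{n-1},h)$ of a conical end (Definition~\ref{defn:conical}). The role of the Yamabe constant is played by Perelman's invariant
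\[ \lambda(h):=\lambda_1(-4\Delta_h+R_h). \]
Up to conjugation and a factor of four, $-4\Delta_h+R_h$ is the weighted conformal Laplacian with $m=\infty$, whatever the weight. The borderline case is the \emph{cusp soliton} over a compact Ricci flat manifold (Example~\ref{ex:cusp}), a warped product with one conical end and one cusp.

\begin{thm}
\label{thm:main}
Let $(M^n,g,e^{-\phi}\dvol)$, $n\geq3$, be an expander with a conical end $E$ whose link $(\Sigma,h)$ satisfies $\lambda(h)\geq0$. Then one of the following holds:
\begin{enumerate}
\item $M\setminus E$ has compact closure, so that $M$ has one end;
\item $(\Sigma,h)$ is Ricci flat and $M$ is the cusp soliton over $(\Sigma,h)$.
\end{enumerate}
In either case $\pi_1(\Sigma)\to\pi_1(M)$ is surjective. If (1) holds and $M$ is orientable, then $H_{n-1}(M;\bZ)=0$.
\end{thm}

Lee's estimate also carries over, with the same constant.

\begin{thm}
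\label{thm:lee}
Under the hypotheses of Theorem~\ref{thm:main}, $\lambda_1(-\Delta_\phi)\geq\frac{n-1}{4}$. Equality holds for the cusp solitons.
\end{thm}

Three features of Theorem~\ref{thm:main} deserve comment. First, there is no hypothesis on $M\setminus E$: other ends need not be conical, and the curvature need not be bounded. Second, the condition $\lambda(h)\geq0$ is scale invariant and holds whenever $R_h\geq0$. It is much weaker than nonnegativity of the scalar curvature of the cone, that is $R_h\geq(n-1)(n-2)$, which is the setting of the degree theory of Bamler and Chen~\cite{BC}. It is also weaker than finiteness of the entropy of the cone, that is $\lambda(h)\geq n-2$~\cite{BC,Oz}. Third, it has a version with no asymptotic hypothesis: in an expander with nonconstant potential, every closed connected hypersurface of positive weighted scalar curvature bounds a compact domain (Proposition~\ref{prop:strict}).

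The constant zero in Theorem~\ref{thm:main} cannot be lowered.

\begin{thm}
\label{thm:sharp}
Let $(\Sigma^{n-1},h)$ be compact with $\Ric_h=-h$. There is a one-parameter family of expanders on $\bR\times\Sigma$, each having two conical ends with link $(\Sigma,\alpha^2h)$. Along this family $\alpha$ takes every value in $(0,\infty)$, and $\min R$ takes every value in $(-n,-(n-1))$.
\end{thm}

Thus every negative number occurs as $\lambda$ of the link of a two-ended expander. Moreover, the constant $-(n-1)$ in Theorem~\ref{thm:mw} is optimal; Case and Wu~\cite{CW} had observed that $R>-n$ does not suffice. We do not know whether Theorem~\ref{thm:main} remains true if the link is only assumed to have nonnegative Yamabe constant.

The second goal of this article is to remove the self-similarity. A complete Ricci flow $g(t)$, $t\in[0,\infty)$, is of \emph{Type~III} if $|\Rm|\leq C/(1+t)$.

\begin{thm}
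\label{thm:flow}
Let $(M^n,g(t))$, $n\geq3$, be a connected Type~III Ricci flow such that $g(0)$ is asymptotically conical with link $(\Sigma,h)$, and let $\Sigma_0$ be a component of $\Sigma$.
\begin{enumerate}
\item There are times $t_j\to\infty$ and points $o_j$ such that $(M,\frac{1}{2t_j}g(t_j),o_j)$ converges smoothly to an expander having a conical end with link $(\Sigma_0,h)$.
\item If $\lambda(h|_{\Sigma_0})\geq0$ and $h|_{\Sigma_0}$ is not Ricci flat, then $M$ is diffeomorphic to this expander, $\Sigma=\Sigma_0$, and $\pi_1(\Sigma)\to\pi_1(M)$ is surjective.
\end{enumerate}
\end{thm}

So if an asymptotically conical manifold has more than one end, and one of its links has positive scalar curvature, then its Ricci flow either becomes singular in finite time or has $\sup t|\Rm|=\infty$. Statements like (1) are known under curvature positivity assumptions, under which flows coming out of cones are themselves self-similar~\cite{CLP,DSS,SS}. Deruelle, Ozuch and Schulze~\cite{DOS} have shown that in general they are not.

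The difficulty in Theorem~\ref{thm:main} is that $|\nabla\phi|$ is unbounded. The usual comparison theory for $\Ric_\phi\geq-g$ then loses track of the dimension, while the sign of $\lambda(h)$ affects the weighted mean curvature of large cross sections only at relative order $r^{-4}$. We use the cusp soliton to construct a function $W$ of the potential, and we show that on \emph{every} expander with nonconstant potential the distance functions of $W^2g$ satisfy an exact Riccati identity whose error terms have a sign (Lemma~\ref{lem:identity}). After that, we follow the Busemann function argument of Cai and Galloway~\cite{CG}. The function $W$ is analogous to the superpotentials in positive energy theorems for scalar fields~\cite{To}, and conformal changes by functions of the density have been used in weighted comparison geometry by Wylie~\cite{Wy}.

The article is organized as follows. Section~\ref{sec:prelim} fixes our conventions. In Section~\ref{sec:sharp} we study warped product expanders, construct $W$, and prove Theorem~\ref{thm:sharp}. In Section~\ref{sec:proof} we prove Theorems~\ref{thm:main} and~\ref{thm:lee}, and in Section~\ref{sec:flow} we prove Theorem~\ref{thm:flow}.

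\section{Expanding gradient Ricci solitons}
\label{sec:prelim}

Throughout, $n\geq3$ and $p:=n-1$. We write $u=-\phi$, so that an expander satisfies $\nabla^2u=\Ric+g$ and $\Delta_\phi=\Delta+\langle\nabla u,\nabla\cdot\rangle$. After adding a constant to $u$, the standard soliton identities are
\begin{equation}
\label{eqn:soliton}
\Delta u=R+n,\qquad R+|\nabla u|^2=2u-n,\qquad \Delta_\phi u=2u .
\end{equation}
We always use this normalization. An expander is \emph{nontrivial} if $u$ is not constant. In that case $R>-n$ by~\cite{PRS}, and so
\begin{equation}
\label{eqn:gradient}
|\nabla u|^2<2u .
\end{equation}
In particular $u>0$. We abbreviate
\[ U:=2u+n-2 . \]

Let $S\subset M$ be a hypersurface with unit normal $\nu$, second fundamental form $A=\nabla\nu$ and mean curvature $H=\tr A$. Its \emph{weighted mean curvature} and \emph{weighted scalar curvature} are
\[ H_\phi=H+u_\nu,\qquad \hR=R_S+2\Delta_S\phi-|\nabla^S\phi|^2 . \]
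The weighted Gauss equation (see~\cite[Section~2]{CW}) reads
\[ R+2\Delta\phi-|\nabla\phi|^2=\hR+2\Ric_\phi(\nu,\nu)+|A|^2-H_\phi^2 . \]
By~\eqref{eqn:soliton} the left side is $-2u-n$. Hence, on an expander,
\begin{equation}
\label{eqn:gauss}
H_\phi^2-|A|^2=U+\hR .
\end{equation}

Given a closed Riemannian manifold $(\Sigma^{n-1},h)$, let $g_C=dr^2+r^2h$ be the cone metric, and let $\delta_\rho(r,\theta)=(\rho r,\theta)$.

\begin{defn}
\label{defn:conical}
Let $\Sigma$ be connected. A \emph{conical end with link $(\Sigma,h)$} of an expander is a closed smooth domain $E\subset M$ with a diffeomorphism $E\cong[r_0,\infty)\times\Sigma$ such that
\[ \rho^{-2}\delta_\rho^\ast g\to g_C,\qquad \rho^{-2}\delta_\rho^\ast u\to\tfrac12r^2 \]
in $C^\infty_{\mathrm{loc}}((0,\infty)\times\Sigma)$ as $\rho\to\infty$.
\end{defn}

On a conical end $u$ is proper and $R\to0$. No rate of convergence is required. If the curvature of an expander decays quadratically together with its derivatives, then each of its ends is conical~\cite[Section~3]{CDS}.

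\section{The sharpness of Theorem~\ref{thm:main}}
\label{sec:sharp}

Let $(\Sigma^p,h)$ be closed and connected with $\Ric_h=-\kappa h$, where $\kappa\in\{0,1\}$. Consider $g=ds^2+a(s)^2h$ and $u=u(s)$, and set
\[ x=\frac{a'}{a},\qquad y=\frac{\kappa}{a^2},\qquad \xi=px+u' . \]
The equation $\nabla^2u=\Ric+g$ is equivalent to
\begin{equation}
\label{eqn:ode}
x'=1-y-\xi x,\qquad \xi'=1-px^2,\qquad y'=-2xy .
\end{equation}
We also use
\[ v=u'=\xi-px,\qquad w=\xi-x,\qquad K=\frac{a''}{a}=1-y-wx . \]
Direct differentiation gives
\begin{equation}
\label{eqn:ode2}
w'=y+xv,\qquad K'+wK=xy+(p-1)x^3,\qquad v''+\xi v'=(1+px^2)v .
\end{equation}

\begin{lem}
\label{lem:conical}
Consider a solution on $(s_0,\infty)$ with $x,v,K>0$ and $w$ unbounded. Then $a'$ increases to some $\alpha\in(0,\infty)$, and the end $s\to\infty$ is conical with link $(\Sigma,\alpha^2h)$. Whenever $w(S)\geq2p$ we have
\begin{equation}
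\label{eqn:alpha}
a'(S)\leq\alpha\leq\frac{a(S)}{w(S)-3},
\end{equation}
and both bounds tend to $\alpha$ as $S\to\infty$.
\end{lem}

\begin{proof}
By~\eqref{eqn:ode2}, $w$ increases to infinity. Suppose that $w(S)\geq2p$ and $s\geq S$. Since $K>0$ we have $x<1/w$, so $\xi'\geq1-pw^{-2}\geq\frac12$. This gives first $w(s)\geq\frac12(w(S)+s-S)$, and then
\[ w(s)\geq w(S)+s-S-\frac1{w(S)}-p\int_S^\infty w^{-2}\geq w(S)-3+s-S . \]
Integrating $a'/a<1/w$ and using the convexity of $a$ yields~\eqref{eqn:alpha}. Moreover $\xi'\to1$, so $\xi$, $v$ and $w$ are all asymptotic to $s$, while $a/s\to\alpha$.

We have $x=O(s^{-1})$. If $x^{(j)}=O(s^{-1-j})$ for $j<k$, then differentiating~\eqref{eqn:ode} shows that $(x^{(k)})'+\xi x^{(k)}=O(s^{-k})$, whence $x^{(k)}=O(s^{-1-k})$. Thus the limits $a(\rho r)/\rho\to\alpha r$ and $v(\rho r)/\rho\to r$ hold in $C^\infty_{\mathrm{loc}}$, and the end is conical.
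\end{proof}

Our first example is due to Ramos~\cite{Ra} when $n=3$. For its two-dimensional analogue, see~\cite{BM} and~\cite[Example~3.3]{CW}.

\begin{example}
\label{ex:cusp}
Let $\kappa=0$. The point $(x,\xi)=(1/\sqrt p,\sqrt p)$ is a saddle of~\eqref{eqn:ode}, and one branch of its unstable manifold has $x'<0<\xi'$ for $s$ near $-\infty$. The inequalities $x>0$ and $x'<0<\xi'$ persist along this branch, because $x'=1$ where $x=0$ and
\[ x''=-\xi x'-x\xi',\qquad \xi''=-2pxx' . \]
Hence $0<x<1/\sqrt p$, the solution exists on all of $\bR$, and the convex function $\xi$ increases from $\sqrt p$ to $\infty$. In particular $v>0$ and $w\to\infty$. Also $K\to1/p$ as $s\to-\infty$, so $K>0$ by~\eqref{eqn:ode2}. By Lemma~\ref{lem:conical} the end $s\to\infty$ is conical, and we scale $a$ so that its link is $(\Sigma,h)$. We call this expander the \emph{cusp soliton over $(\Sigma,h)$}.
\end{example}

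Equation~\eqref{eqn:gauss} for the slices of the cusp soliton reads $\xi^2-px^2=2u+p-1$. Thus $s\mapsto u(s)$ is a diffeomorphism from $\bR$ onto $(0,\infty)$. Let $W,X,\Xi,G\colon(0,\infty)\to(0,\infty)$ denote $w,x,\xi,v$ regarded as functions of $u$. They depend only on $n$, and primes on them denote derivatives in $u$.

\begin{lem}
\label{lem:W}
These functions satisfy
\begin{equation}
\label{eqn:W}
\begin{gathered}
W'=X,\qquad \Xi=W+X,\qquad G=\Xi-pX,\\
\Xi^2-pX^2=U,\qquad GW''=1-\Xi X<0 .
\end{gathered}
\end{equation}
Moreover, $W>\frac{p-1}{\sqrt p}$ and
\begin{equation}
\label{eqn:Wbounds}
\begin{gathered}
WX<1,\qquad 1<\Xi X<\frac np,\qquad 2u<\Xi^2<2u+p,\\
2u-1<W^2<2u+\frac{(p-1)^2}{p}.
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
The relations~\eqref{eqn:W} follow from the definitions, from $w'=xv$, and from $x'=1-\xi x<0$. The function $W$ increases from $W(0^+)=(p-1)/\sqrt p$. The inequality $WX<1$ is $K>0$, and integrating it gives the upper bound for $W^2$. The other bounds follow from $pX^2<1$ and $W^2=U-2WX+(p-1)X^2$.
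\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\kappa=1$, and solve~\eqref{eqn:ode} with $x(0)=\xi(0)=0$ and $y(0)=y_0\in(1-\frac1p,1)$. Then $a=y^{-1/2}$ and $u$ are even, so we consider $s>0$.

While $x\geq0$ we have $y\leq y_0<1$, so $x'>0$ wherever $x=0$. Hence $x>0$. Since $v(0)=0$, $v'(0)=1-p(1-y_0)>0$ and $K(0)=1-y_0>0$, it follows from~\eqref{eqn:ode2} that $v,v',K>0$. Thus $0<px<\xi\leq s$, and the solution is global. If $v$ were bounded, then $\xi'=1-(\xi-v)^2/p$ would force $\xi$ to be bounded. We would then have $v''+Cv'\geq v(1)>0$ for $s\geq1$, which makes $v$ unbounded. Therefore $w\geq v\to\infty$, and Lemma~\ref{lem:conical} shows that both ends are conical with link $\alpha^2h$.

For fixed $S$ the bounds in~\eqref{eqn:alpha} are continuous in $y_0$, so $\alpha$ is continuous in $y_0$. As $y_0\to1$, the solution converges locally to $a=1$, $w=s$, and the upper bound gives $\alpha\to0$. As $y_0\to1-\frac1p$, it converges locally to the Einstein solution $a=a(0)\cosh(s/\sqrt p)$, and the lower bound gives $\alpha\to\infty$.

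Finally, \eqref{eqn:soliton} gives $R'=-2\Ric(\partial_s,\partial_s)u'=2pKv>0$ for $s>0$. Hence
\[ \min R=R(0)=v'(0)-n=-(n-1)-p(1-y_0), \]
which ranges over $(-n,-(n-1))$.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}
\label{sec:proof}

In this section $(M^n,g,e^u\dvol)$ is an arbitrary nontrivial expander. Composing with $u>0$, we regard $W,X,\Xi,G,W''$ as smooth functions on $M$. The metric
\[ \tg=W^2g \]
is complete, since $W$ has a positive lower bound. We denote its distance by $\td$. All gradients, norms and curvatures continue to refer to $g$.

Let $\beta$ be a smooth function on an open set with $|\nabla\beta|=W$; that is, $\beta$ is a local distance function of $\tg$. Set $\nu=\nabla\beta/W$ and
\[ Q:=\Delta_\phi\beta-U . \]
Let $\hat g$, $A$, $H$ and $H_\phi$ refer to the level sets of $\beta$, and let $\nabla^Tu$ be the part of $\nabla u$ tangent to them. Since $\Delta_\phi\beta=WH_\phi+Xu_\nu$ and $U=pWX+\Xi G$, we have
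\begin{equation}
\label{eqn:Q}
Q=\Xi H_\phi-XH-U=W(H-pX)+\Xi(u_\nu-G).
\end{equation}
In particular, $Q$ makes sense on any hypersurface with a chosen unit normal. The following identity is the main point of the proof.

\begin{lem}
\label{lem:identity}
It holds that
\[ \partial_\nu Q+2XQ=-W|A-X\hat g|^2+W''|\nabla u-G\nu|^2-\frac{X^2}{W}|\nabla^Tu|^2 . \]
Each of the three terms on the right is nonpositive.
\end{lem}

\begin{proof}
We have $\nabla^2\beta(\nu,\cdot)=X\,du$, and $\nabla^2\beta=WA$ on $\nu^\perp$. Thus the weighted Bochner formula and $\Ric_\phi=-g$ give
\[ \tfrac12\Delta_\phi W^2=W^2|A|^2+X^2|\nabla u|^2+X^2|\nabla^Tu|^2+W\partial_\nu\Delta_\phi\beta-W^2 . \]
On the other hand, $\Delta_\phi u=2u$ gives
\[ \tfrac12\Delta_\phi W^2=2uWX+(WW''+X^2)|\nabla u|^2 . \]
Since $\partial_\nu U=2u_\nu$, we obtain
\[ \partial_\nu Q=W+2uX-2u_\nu+W''|\nabla u|^2-W|A|^2-\frac{X^2}{W}|\nabla^Tu|^2 . \]
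Now substitute
\begin{align*}
|A|^2&=|A-X\hat g|^2+2X(H-pX)+pX^2,\\
|\nabla u|^2&=|\nabla u-G\nu|^2+2G(u_\nu-G)+G^2,
\end{align*}
and use $GW''=1-\Xi X$. The terms linear in $H-pX$ and $u_\nu-G$ add up to
\[ -2XW(H-pX)-2X\Xi(u_\nu-G)=-2XQ . \]
Apart from these and the three squares, there remains
\[ W-G+2uX-X(\Xi G+pWX)=(p-1)X+2uX-XU=0. \qedhere \]
\end{proof}

\begin{lem}
\label{lem:riccati}
Let $c\colon[0,L]\to M$ be an integral curve of $-\nu$ in the domain of $\beta$, reparametrized by $\tg$-arclength $\ell$.
\begin{enumerate}
\item Along $c$ we have $\frac{dQ}{d\ell}\geq\frac{2X}{W}Q$.
\item If $u(c(0))\leq u_0$ and $Q(c(0))\geq\delta>0$, then $L\leq L_0(n,u_0,\delta)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sigma$ be $g$-arclength, so that $d\ell=W\,d\sigma$. Part (1) is immediate from Lemma~\ref{lem:identity}, and it shows that $Q>0$ along $c$ in part (2). By~\eqref{eqn:gradient} and~\eqref{eqn:Wbounds},
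\[ \Xi(u_\nu-G)\leq\Xi(\Xi-G)=p\,\Xi X<n . \]
So~\eqref{eqn:Q} gives $W(H-pX)\geq Q-n$, and Lemma~\ref{lem:identity} gives
\[ \frac{dQ}{d\sigma}\geq2XQ+\frac{(Q-n)_+^2}{pW}. \]
The function $\sqrt{2u+p}$ is $1$-Lipschitz for $g$. With $b=\sqrt{2u_0+p}$ we therefore have $W<\Xi<\sigma+b$ and $X>1/\Xi>1/(\sigma+b)$. In the variable $\tau=\log(1+\sigma/b)$ it follows that
\[ \frac{dQ}{d\tau}\geq2Q+\frac1p(Q-n)_+^2 . \]
As $Q$ is finite along $c$, this bounds $\tau$ in terms of $n$ and $\delta$. Hence $\sigma$ and $L=\int W\,d\sigma$ are bounded as claimed.
\end{proof}

The next lemma explains why the intrinsic geometry of a hypersurface controls $Q$.

\begin{lem}
\label{lem:barrier}
At a point of a hypersurface where $H_\phi>0$ and $\hR\geq-U$,
\[ Q\geq\sqrt{U(U+\hR)}-U\geq\min\{\hR,0\}. \]
\end{lem}

\begin{proof}
By~\eqref{eqn:gauss}, $H_\phi^2-H^2/p\geq U+\hR\geq0$. Since $\Xi>\sqrt p\,X$, it follows that $\Xi H_\phi-XH>0$. The first inequality now follows from~\eqref{eqn:Q}, \eqref{eqn:W} and
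\[ (\Xi H_\phi-XH)^2=(\Xi^2-pX^2)\Big(H_\phi^2-\frac{H^2}{p}\Big)+\frac1p(\Xi H-pXH_\phi)^2 . \]
The second holds because $\sqrt{1+z}\geq1+z$ for $z\in[-1,0]$.
\end{proof}

This already settles the case of strict positivity.

\begin{prop}
\label{prop:strict}
In a nontrivial expander of dimension $n\geq3$, every closed connected embedded hypersurface $S$ with $\hR>0$ bounds a compact domain.
\end{prop}

\begin{proof}
By~\eqref{eqn:gauss}, $H_\phi$ never vanishes. So $S$ has a global unit normal $\nu$ with $H_\phi>0$, and $Q>0$ on $S$ by Lemma~\ref{lem:barrier}. Suppose that $S$ separates $M$, and let $\Omega$ be the side into which $-\nu$ points. A shortest $\tg$-geodesic from $S$ to a point of $\Omega$ is an integral curve of $-\nu$ for $\beta=-\td(\cdot,S)$, and this function is smooth near the geodesic except possibly at the final point. Lemma~\ref{lem:riccati}(2) bounds the length of the geodesic uniformly, so $\overline\Omega$ is compact.

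If $S$ did not separate $M$, it would lift to a hypersurface separating an infinite cyclic cover into two noncompact pieces. This contradicts what we have just shown.
\end{proof}

To treat $\lambda(h)\geq0$ we use Busemann functions. Recall that the distance from a point or a closed hypersurface is locally semiconcave away from that set, and is smooth there outside the cut locus, which is closed and has measure zero. Consequently, a continuous upper bound for its weighted Laplacian which holds off the cut locus also holds in the sense of distributions.

Let $E$ be as in Theorem~\ref{thm:main}, and let $e^{-f/2}$ be a first eigenfunction of $-4\Delta_h+R_h$. Then
\[ R_h+2\Delta_hf-|\nabla f|_h^2=\lambda(h)\geq0 . \]
Regard $f$ as a function on $E$ independent of $r$. Fix $o\in M$, and for large integers $k$ put
\[ \Sigma_k=\{u+f=k\}\subset E,\qquad \beta_k=\td(o,\Sigma_k)-\td(\cdot,\Sigma_k). \]
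A subsequence of the $\beta_k$ converges locally uniformly to a function $\beta_\infty$ which is $1$-Lipschitz for $\tg$.

\begin{prop}
\label{prop:busemann}
We have $\Delta_\phi\beta_\infty\geq U$ on $M$ in the sense of distributions.
\end{prop}

\begin{proof}
Let $\rho=\sqrt{2k}$. By Definition~\ref{defn:conical}, the hypersurfaces $\delta_\rho^{-1}(\Sigma_k)$ are graphs converging smoothly to $\{r=1\}$. On $\Sigma_k$ we have $\phi=f-k$. Thus, for the normal pointing to infinity,
\[ \rho^{-1}H_\phi\to1,\qquad \rho^2\hR\to\lambda(h) \]
uniformly. By Lemma~\ref{lem:barrier}, $Q\geq-\varepsilon_k/k$ on $\Sigma_k$, where $0<\varepsilon_k\to0$.

Fix a precompact open set $B\subset M$. In what follows $k$ is large and $C$ may depend on $B$. Let $q\in B$ lie outside the cut locus of $\Sigma_k$, and let $\gamma\colon[0,L]\to M$ be the shortest unit speed $\tg$-geodesic from $q$ to $\Sigma_k$. Lemma~\ref{lem:riccati}(1), applied to $\gamma$ reversed, gives
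\begin{equation}
\label{eqn:transport}
(\Delta_\phi\beta_k-U)(q)\geq-\frac{\varepsilon_k}{k}\exp\int_0^L\frac{2X}{W}(\gamma(\ell))\,d\ell .
\end{equation}

On $E$ both $|\nabla u|^2$ and $W^2$ equal $2u+O(1)$. Hence, where $u$ is large, the integral curves of $\nabla u$ have $\tg$-length element $(1+O(1/u))\,du$. Therefore
\[ \td(q,z)\leq u(z)+C\log(2+u(z))\qquad\text{for all }z\in E . \]
In particular $L\leq Ck$. The geodesic $\gamma$ ends in $E$ and can meet $\partial E$ only when $\ell\leq C$. So for $\ell\geq C$ we have $\gamma(\ell)\in E$, and $\td(q,\gamma(\ell))=\ell$ implies that $u(\gamma(\ell))\geq\ell-C\log(2+\ell)$. By~\eqref{eqn:Wbounds},
\[ \frac{2X}{W}\leq\frac{2}{W^2}\leq\frac1\ell+\frac{C\log\ell}{\ell^2} \]
at $\gamma(\ell)$ for large $\ell$, while $2/W^2$ is bounded on $M$. The exponential in~\eqref{eqn:transport} is thus at most $Ck$. Hence $\Delta_\phi\beta_k\geq U-C\varepsilon_k$ on $B$ in the sense of distributions, and we let $k\to\infty$.
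\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that (1) fails, and choose a divergent sequence $z_j\in M\setminus E$. Set
\[ b_j=-\beta_\infty(z_j)-\td(\cdot,z_j). \]
Then $\beta_\infty+b_j\leq0$. A shortest $\tg$-geodesic from $z_j$ to $\Sigma_k$ crosses the compact set $\partial E$, and $\beta_k$ increases along it at unit rate. Letting $k\to\infty$, we find a point of $\partial E$ at which $\beta_\infty+b_j=0$. So a subsequence of the $b_j$ converges locally uniformly to a function $b_\infty$ with $\beta_\infty+b_\infty\leq0$, and equality holds somewhere on $\partial E$.

Let $B$ be precompact and open, and let $\delta>0$. For $q\in B$ outside the cut locus of $z_j$, apply Lemma~\ref{lem:riccati}(2) to $\beta=\td(\cdot,z_j)$ along the geodesic from $q$ towards $z_j$. Since $\td(B,z_j)\to\infty$, we find that $\Delta_\phi\td(\cdot,z_j)\leq U+\delta$ on $B$ for large $j$. Hence $\Delta_\phi b_\infty\geq-U$ in the sense of distributions.

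By Proposition~\ref{prop:busemann}, the locally Lipschitz function $\beta_\infty+b_\infty$ is weakly $\Delta_\phi$-subharmonic. It attains its maximum, so it vanishes identically. Thus $\Delta_\phi\beta_\infty=U$, and $\beta_\infty$ is smooth. From each point there is a $\tg$-ray along which $\beta_\infty$ increases at unit rate, namely a limit of shortest geodesics to $\Sigma_k$. Therefore $|\nabla\beta_\infty|=W$. Lemma~\ref{lem:identity} now applies on all of $M$ with $Q\equiv0$, and yields
\[ \nabla u=G\nu,\qquad A=X\hat g . \]

Define $s\colon M\to\bR$ by composing $u$ with the inverse of the function $u(s)$ of Example~\ref{ex:cusp}. Then $\nabla s=\nu$. Since $g$ is complete, the flow of $\nu$ identifies $M$ with $\bR\times\Sigma'$, where $\Sigma'$ is connected, and $A=X\hat g$ gives $g=ds^2+a(s)^2h'$ with $a$ as in Example~\ref{ex:cusp}. The tangential part of the soliton equation forces $\Ric_{h'}=0$. For large $T$, the connected set $\{u=T\}$ contains a cross section of $E$, and so equals it. Rescaled by $1/(2T)$, its metric converges both to $h'$ and to $h$. This proves (2).

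In both cases $u$ is bounded on $M\setminus E$. Let $\hat M\to M$ be the covering corresponding to the image of $\pi_1(E)$. Then $E$ lifts to a conical end $\hat E$ of the expander $\hat M$ with the same link, so $u$ is bounded on $\hat M\setminus\hat E$. If the covering were nontrivial, the preimage of $E$ would have another component, and $u$ would be unbounded on it. Hence $\pi_1(\Sigma)\to\pi_1(M)$ is surjective.

Finally, in case (1) the manifold $M$ deformation retracts onto a compact manifold $M_0$ with connected boundary $\Sigma$, and $H_1(M_0,\Sigma;\bZ)=0$. If $M$ is orientable, then $H_{n-1}(M;\bZ)\cong H^1(M_0,\Sigma;\bZ)=0$.
\end{proof}

As in~\cite{CW}, the Busemann function also controls the spectrum.

\begin{proof}[Proof of Theorem~\ref{thm:lee}]
Let $\psi\in C_c^\infty(M)$ and $c=\frac{p}{2(p-1)}\leq1$. All integrals are taken with respect to $e^u\dvol$. Expand $\int|\nabla\psi+c\psi\nabla\beta_\infty|^2\geq0$, and use Proposition~\ref{prop:busemann} and $|\nabla\beta_\infty|\leq W$. This gives
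\[ \int|\nabla\psi|^2\geq\int(cU-c^2W^2)\psi^2\geq\int\Big(\frac p4+2c(1-c)u\Big)\psi^2\geq\frac p4\int\psi^2, \]
where the second inequality follows from~\eqref{eqn:Wbounds}.

On the cusp soliton, the weighted area of the slices is proportional to $\exp\int\xi\,ds$, and $\xi\to\sqrt p$ as $s\to-\infty$. Cutting off $\exp(-\frac12\int\xi\,ds)$ on long intervals far down the cusp gives Rayleigh quotients tending to $p/4$.
\end{proof}

\section{On Ricci flows from asymptotically conical manifolds}
\label{sec:flow}

We call $(M,g_0)$ \emph{asymptotically conical with link $(\Sigma,h)$} if the complement of a precompact open set is identified with $[1,\infty)\times\Sigma$ in such a way that $\rho^{-2}\delta_\rho^\ast g_0\to g_C$ in $C^\infty_{\mathrm{loc}}$. Here $\Sigma$ is closed but may be disconnected. We set $r=1$ on the rest of $M$.

Let $g(t)$ be as in Theorem~\ref{thm:flow}, and write $\Box=\partial_t-\Delta$. We construct an approximate soliton potential by solving the heat equation, as is done under positivity assumptions in~\cite{CLP,DSS}. Since $|\nabla r|_{g(0)}\to1$, there is a smooth positive function $\psi(r)$, constant for $r\leq2$, such that $|\nabla\psi|_{g(0)}\leq1$ and $\psi(\rho r)/\rho\to r$ in $C^\infty_{\mathrm{loc}}$. Indeed, one can take for $\psi'$ the mollification, in the variable $\log r$, of a function which increases sufficiently slowly from $0$ to $1$.

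Let $F>0$ be the solution of $\Box F=0$ of quadratic growth with $F(\cdot,0)=\frac12\psi^2$. Define
\begin{align*}
\cE&=2t\Ric+g-\nabla^2F,\\
\cZ&=4t^2R-4t\Delta F-|\nabla F|^2+2F+2nt .
\end{align*}
Both $\Ric$ and $\nabla^2F$ solve the Lichnerowicz heat equation. Moreover, $\Box R=2|\Ric|^2$, $\Box\Delta F=2\langle\Ric,\nabla^2F\rangle$ and $\Box|\nabla F|^2=-2|\nabla^2F|^2$. Hence
\begin{equation}
\label{eqn:evolution}
(\partial_t-\Delta_L)\cE=0,\qquad \Box\cZ=2|\cE|^2 ;
\end{equation}
compare~\cite{FIN,St}. On finite time intervals the curvature and its derivatives are bounded, and $F$ and its derivatives grow at most quadratically. So the maximum principle applies, and gives
\[ |\nabla F|^2\leq2F,\qquad \cZ\geq0 . \]

\begin{lem}
\label{lem:estimates}
On $\cP=\{r\geq2,\ 0\leq t\leq r^2\}$ the metrics $g(t)$ are uniformly equivalent to $g_C$, and
\begin{equation}
\label{eqn:estimates}
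|\nabla_C^k\partial_t^l g|\leq C_{k,l}\,r^{-k-2l},\qquad |\nabla_C^k\partial_t^lF|\leq C_{k,l}\,r^{2-k-2l}.
\end{equation}
Moreover, $F\leq Ct$ on $\{r^2\leq t\}$ for $t\geq4$.
\end{lem}

\begin{proof}
We use Chen's local estimate~\cite[Theorem~3.1]{Ch}: if a complete Ricci flow has $|\Rm|\leq\Lambda/t$, and $|\Rm|\leq\rho^{-2}$ at time zero on the ball of radius $\rho$ about $q$, then $|\Rm|(q,t)\leq C(n,\Lambda)\rho^{-2}$ for all $t$. This gives $|\Rm|\leq Cr^{-2}$. Shi's local estimates with initial derivative bounds~\cite[Chapter~3]{MT} then give $|\nabla^k\Rm|\leq C_kr^{-2-k}$ whenever $t$ is at most a fixed multiple of $r^2$. Integrating the flow equation proves the assertions about $g$ on any such region.

Let $\eta$ be a standard cutoff function on a component of $\{\rho\leq r\leq2\rho\}$, and let $I(t)=\rho^{-n}\int F\eta\,\dvol$. Suppose that $t$ is at most a fixed multiple of $\rho^2$. The bound $|\nabla F|^2\leq2F$ gives $F\leq C(I+\rho^2)$ on this component, so
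\[ I'=-\rho^{-n}\int\big(\langle\nabla F,\nabla\eta\rangle+RF\eta\big)\dvol\leq C\rho^{-2}(I+\rho^2). \]
Thus $F\leq C\rho^2$ there. Rescaled parabolic Schauder estimates up to $t=0$ give the bounds for $F$ in~\eqref{eqn:estimates}. The last assertion follows from the maximum principle on $\{r\leq\sqrt t\}\times[0,t]$.
\end{proof}

For $t>0$ define
\[ u=\frac{F}{2t},\qquad Z=\frac{\cZ}{2t},\qquad N=|\cE|+Z,\qquad d\mu=(2t)^{-n/2}e^u\dvol_{g(t)} . \]
All four are invariant under parabolic rescaling. We have
\begin{equation}
\label{eqn:u}
2t\,\Box u=-2u,\qquad \tr\cE-Z=\Delta F+2t|\nabla u|^2-2u .
\end{equation}
By Lemma~\ref{lem:estimates}, $u=\psi^2/4t+O(1)$ on $\cP$, and $u$ is bounded outside $\cP$ for $t\geq4$. In particular $u(\cdot,t)$ is proper.

Let $\chi\colon\bR\to[0,1]$ be smooth and vanish for large arguments. We compute that
\[ 2t\,\partial_tu=\Delta F-2u,\qquad 2t\,\partial_t\,d\mu=(\Delta F-2u-2tR-n)\,d\mu . \]
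Using also $\int\operatorname{div}(\chi(u)e^u\nabla u)\dvol=0$, we obtain
\begin{equation}
\label{eqn:monotone}
2t\frac{d}{dt}\int_M\chi(u)\,d\mu=-\int_M\chi(u)Z\,d\mu+\int_M\chi'(u)(\tr\cE-Z)\,d\mu .
\end{equation}
Formally, then, the infinite total mass of $\mu$ is decreasing. Rather than renormalize it, as is done for the relative entropy of~\cite{DS}, we will average~\eqref{eqn:monotone} in time. This requires Gaussian decay of the error term.

\begin{lem}
\label{lem:gaussian}
There is a constant $C$ such that, for all large $T$,
\[ \limsup_{t\to\infty}\int_{\{T\leq u\leq2T\}}N\,d\mu\leq C\sqrt T . \]
\end{lem}

\begin{proof}
Let $t_j\to\infty$ and $\rho_j^2=2t_j$. By Lemma~\ref{lem:estimates}, a subsequence of
\[ \rho_j^{-2}\delta_{\rho_j}^\ast g(\rho_j^2t),\qquad \rho_j^{-2}\delta_{\rho_j}^\ast F(\rho_j^2t) \]
converges smoothly on $\{r>0,\ 0\leq t<r^2\}$. We work on the limit. All constants will be independent of the sequence.

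The limit satisfies~\eqref{eqn:estimates} and has initial data $(g_C,\frac12r^2)$. So $\cE$ and $\cZ$ vanish at $t=0$, and so does $\partial_t\cZ$ by~\eqref{eqn:evolution}. Hence $N\leq Ct/r^2$ and $u=r^2/4t+O(1)$. For $T_1$ large, the region $\{u\geq T_1\}$ therefore lies in $\{2t\leq r^2\}$, and on it
\[ N+t|\Rm|\leq\frac Cu,\qquad \Delta F=n+O(u^{-1}),\qquad 2t|\nabla u|^2=2u-n+O(u^{-1}), \]
the last by~\eqref{eqn:u}. From~\eqref{eqn:evolution} we get $\Box|\cE|\leq C|\Rm||\cE|$ in the barrier sense, and $2t\,\Box Z=2|\cE|^2-2Z$. Thus $2t\,\Box N\leq CN/u$.

Consider the functions
\[ \Phi=u^{-\frac{n-1}{2}}e^{-u},\qquad \Psi=t^{-1/4}u^{-1/2}. \]
Since $2t\,\Box\zeta(u)=-2u\zeta'-(2u-n+O(u^{-1}))\zeta''$ for any function $\zeta$, we find that
\[ 2t\,\Box\Phi=\big(1+O(u^{-1})\big)\Phi,\qquad 2t\,\Box\Psi=\big(\tfrac12+O(u^{-1})\big)\Psi . \]
After increasing $T_1$, the function $N$ is a subsolution of $2t\,\Box-\frac14$ on $\{u\geq T_1\}$, and $\Phi$ and $\Psi$ are supersolutions. Choose $C_1$ so that $N\leq C_1\Phi$ on $\{u=T_1\}$. Given $\varepsilon>0$, the bound $N\leq C/u$ shows that $N\leq\varepsilon\Psi$ outside a compact subset of $\{u\geq T_1,\ 0<t\leq\frac12\}$. The maximum principle gives $N\leq C_1\Phi+\varepsilon\Psi$ on this set, and so $N\leq C_1\Phi$.

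Now fix a large $T$. The set $\{T\leq u\leq2T\}$ of the original flow at time $t_j$ lies in $\cP$. For large $j$ it corresponds, after rescaling, to a subset of the compact set $\{T-1\leq u\leq2T+1\}$ of the limit at time $\frac12$. This set has volume at most $CT^{n/2}$, and $Ne^u\leq CT^{-(n-1)/2}$ on it. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
In~\eqref{eqn:monotone}, take $\chi=1$ on $(-\infty,T]$ and $\chi=0$ on $[2T,\infty)$, with $|\chi'|\leq2/T$. Integrate against $dt/t$, and use $\int\chi(u)\,d\mu\geq0$, $Z\geq0$ and Lemma~\ref{lem:gaussian}. This gives
\[ \limsup_{t_\ast\to\infty}\frac{1}{\log t_\ast}\int_1^{t_\ast}\int_{\{u\leq T\}}Z\,d\mu\,\frac{dt}{t}\leq\frac{C}{\sqrt T}. \]
The left side is nonnegative and nondecreasing in $T$, so it vanishes for every $T$. We may therefore choose $t_j\to\infty$ such that
\begin{equation}
\label{eqn:goodtimes}
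\int_{t_j/2}^{2t_j}\int_{\{u\leq j\}}Z\,d\mu\,\frac{dt}{t}\to0 .
\end{equation}

Let $\rho_j^2=2t_j$, fix $\theta\in\Sigma_0$, and set $o_j=(3\rho_j,\theta)$. The flows $\rho_j^{-2}g(\rho_j^2t)$, $t\in(\frac14,1)$, have uniformly bounded curvature. By Lemma~\ref{lem:estimates} their injectivity radii at $o_j$ are bounded below. By Hamilton's compactness theorem~\cite{Ha}, a subsequence converges smoothly to a complete pointed flow on a manifold $M_\infty$. The functions $\rho_j^{-2}F(\rho_j^2t)$ solve the heat equation, are bounded at $o_j$, and have uniformly Lipschitz square roots. So they also subconverge smoothly.

By~\eqref{eqn:goodtimes} the limit has $\cZ\equiv0$, and then $\cE\equiv0$ by~\eqref{eqn:evolution}. At $t=\frac12$, where $u=F$, these equations say that $\nabla^2u=\Ric+g$ and that~\eqref{eqn:soliton} holds. Thus $M_\infty$ is an expander. The dilations $\delta_{\rho_j}$ subconverge to an embedding of $[2,\infty)\times\Sigma_0$ onto a closed domain $E\subset M_\infty$. Integrating~\eqref{eqn:estimates} in time shows that on $E$
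\[ |\nabla_C^k(g-g_C)|\leq C_kr^{-2-k},\qquad |\nabla_C^k(u-\tfrac12r^2)|\leq C_kr^{-k}. \]
Hence $E$ is a conical end with link $(\Sigma_0,h)$. This proves (1).

Under the hypotheses of (2), Theorem~\ref{thm:main} shows that $\Omega=M_\infty\setminus((3,\infty)\times\Sigma_0)$ is compact and that $\pi_1(\partial\Omega)\to\pi_1(\Omega)$ is surjective. For large $j$, the smooth convergence provides an embedding $\Omega\to M$, which after a small modification agrees with $\delta_{\rho_j}$ near $\partial\Omega$. The union of its image with $[3\rho_j,\infty)\times\Sigma_0$ is open and closed in $M$, and so equals $M$. This proves (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} R.~H. Bamler and E.~Chen. Degree theory for 4-dimensional asymptotically conical gradient expanding solitons. arXiv:2305.03154.

\bibitem{BM} J.~Bernstein and T.~Mettler. Two-dimensional gradient Ricci solitons revisited. arXiv:1303.6854.

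\bibitem{CG} M.~Cai and G.~J. Galloway. Boundaries of zero scalar curvature in the AdS/CFT correspondence. \emph{Adv. Theor. Math. Phys.} 3 (1999).

\bibitem{CW} J.~S. Case and P.~Wu. A generalization of the Cai--Galloway splitting theorem to smooth metric measure spaces. arXiv preprint, 2013.

\bibitem{CLP} P.-Y. Chan, M.-C. Lee, and L.~T. Peachey. Expanding Ricci solitons coming out of weakly PIC1 metric cones. arXiv:2404.12755.

\bibitem{Ch} B.-L. Chen. Strong uniqueness of the Ricci flow. \emph{J. Differential Geom.} 82 (2009).

\bibitem{CDS} R.~J. Conlon, A.~Deruelle, and S.~Sun. Classification results for expanding and shrinking gradient K\"ahler--Ricci solitons. \emph{Geom. Topol.} 28 (2024).

\bibitem{DOS} A.~Deruelle, T.~Ozuch, and F.~Schulze. Non self-similar solutions to the Ricci flow coming out of metric cones. arXiv:2611.16976.

\bibitem{DS} A.~Deruelle and F.~Schulze. A relative entropy and a unique continuation result for Ricci expanders. \emph{Comm. Pure Appl. Math.} 76 (2023).

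\bibitem{DSS} A.~Deruelle, F.~Schulze, and M.~Simon. On the Hamilton--Lott conjecture in higher dimensions. arXiv preprint, 2024.

\bibitem{FIN} M.~Feldman, T.~Ilmanen, and L.~Ni. Entropy and reduced distance for Ricci expanders. \emph{J. Geom. Anal.} 15 (2005).

\bibitem{Ha} R.~S. Hamilton. A compactness property for solutions of the Ricci flow. \emph{Amer. J. Math.} 117 (1995).

\bibitem{Lee} J.~M. Lee. The spectrum of an asymptotically hyperbolic Einstein manifold. \emph{Comm. Anal. Geom.} 3 (1995).

\bibitem{MT} J.~Morgan and G.~Tian. \emph{Ricci flow and the Poincar\'e conjecture}. Clay Mathematics Monographs 3, Amer. Math. Soc., 2007.

\bibitem{MW} O.~Munteanu and J.~Wang. Analysis of weighted Laplacian and applications to Ricci solitons. \emph{Comm. Anal. Geom.} 20 (2012).

\bibitem{Oz} T.~Ozuch. Perelman's functionals on cones. \emph{J. Geom. Anal.} 30 (2020).

\bibitem{PRS} S.~Pigola, M.~Rimoldi, and A.~G. Setti. Remarks on non-compact gradient Ricci solitons. \emph{Math. Z.} 268 (2011).

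\bibitem{Ra} D.~Ramos. An asymptotically cusped three dimensional expanding gradient Ricci soliton. arXiv:1211.4513.

\bibitem{SS} F.~Schulze and M.~Simon. Expanding solitons with non-negative curvature operator coming out of cones. \emph{Math. Z.} 275 (2013).

\bibitem{St} J.~Streets. Scalar curvature, entropy, and generalized Ricci flow. \emph{Int. Math. Res. Not.} (2023).

\bibitem{To} P.~K. Townsend. Positive energy and the scalar potential in higher dimensional (super)gravity theories. \emph{Phys. Lett. B} 148 (1984).

\bibitem{WY} E.~Witten and S.-T. Yau. Connectedness of the boundary in the AdS/CFT correspondence. \emph{Adv. Theor. Math. Phys.} 3 (1999).

\bibitem{Wy} W.~Wylie. A warped product version of the Cheeger--Gromoll splitting theorem. \emph{Trans. Amer. Math. Soc.} 369 (2017).

\end{thebibliography}
\end{document}
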